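\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\Gb}{\overline{G}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[The semisimplification for $GL(m|1)$]{On the semisimplified representation category of $GL(m|1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

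\begin{abstract}
By a theorem of Heidersdorf, $\Rep(GL(m|1))$ modulo negligible morphisms is the category of super representations of $GL(m-1)\times GL(1)\times GL(1)$. We give a short direct proof. The equivalence is induced by an explicit cohomological tensor functor, and its fullness is checked on invariant vectors by means of the Casimir element. No classification of irreducible or indecomposable modules of a supergroup is used.
\end{abstract}

\maketitle

\section{Introduction}

Representations of a supergroup $G$ are seldom completely reducible, even in characteristic $0$, and their tensor products are hard to decompose. The problem becomes more tractable once the summands of superdimension zero are discarded. This amounts to dividing $\Rep(G)$ by the tensor ideal $\NN$ of negligible morphisms \cite{AK,EO}. Over an algebraically closed field the quotient is a category of representations of a supergroup scheme $G^{red}$, the pro-reductive envelope of $G$ \cite{De,H}. For most general linear supergroups its determination is a wild problem \cite{H}, and one studies the part generated by the irreducible representations instead \cite{HW}. For $GL(m|1)$ the whole envelope was found by Heidersdorf. We give a new proof of his result, the main theorem of \cite{H}.

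\begin{thm}[Theorem \ref{thm:main}]
For every $m\geq 1$ there is an equivalence of symmetric tensor categories between $\Rep(GL(m|1))/\NN$ and the category of super representations of $GL(m-1)\times GL(1)\times GL(1)$. Thus
\[ GL(m|1)^{red}\cong \Z/2\Z\ltimes\bigl(GL(m-1)\times GL(1)\times GL(1)\bigr). \]
\end{thm}

The proof in \cite{H} starts from Germoni's classification of the indecomposable modules \cite{Ge}. It computes their tensor products with mixed tensors and Duflo--Serganova functors \cite{DS}, and recovers the group from its Grothendieck semiring by tannakian duality and \cite{KLV}. Two later approaches are due to Entova-Aizenbud, Serganova and Sherman. In \cite{ESS1} they construct explicit semisimplification functors for $\mathfrak{gl}(1|1)$ from spectral sequences, and reach $\mathfrak{gl}(1|m)$ through block equivalences and translation functors. In \cite{ESS2} they treat the basic supergroups of defect one by restriction to the normalizer of a Sylow subgroup, which here is $K=GL(m-1)\times GL(1|1)$. That argument rests on the theory of splitting and Sylow subgroups \cite{SS,SSV}. Both papers use the list of indecomposable $\mathfrak{gl}(1|1)$-modules.

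\medskip
Our proof looks at invariant vectors and not at indecomposable modules. Let $x,y$ be the odd root vectors of $\mathfrak{gl}(1|1)$. The cohomology of $x+y$ carries two filtrations, and the associated bigraded space defines a tensor functor $F$ to the super representations of $GL(m-1)\times GL(1)\times GL(1)$. By rigidity, $F$ is full as soon as each invariant of $F(M)$ comes from an invariant of $M$. We lift such an invariant first to a $K$-invariant vector by splitting a cochain in two (Lemma \ref{lem:lift}), and then to a $GL(m|1)$-invariant vector with the Casimir element (Lemmas \ref{lem:boundary} and \ref{lem:positive}). Evaluating $F$ on three modules completes the proof. Apart from linear algebra we need only the PBW theorem, the centrality of the Casimir element, and the classical representation theory of $GL(r)$.

\medskip
Several ingredients have precedents. The cohomology of $x+y$ with its two filtrations is taken from \cite{ESS1}, which is the closest earlier work. The same bigraded object occurs for double complexes in \cite{St}, and the first lifting step is a form of the familiar description of the intersection of the two Hodge filtrations by closed elements of pure type. Fullness of restriction to $K$ modulo negligible morphisms is proved by other means in \cite{ESS2}. The use of the Casimir element is modelled on the classical proof of Weyl's theorem; compare also the algebraic treatment of splitting subgroups in defect one in \cite[Section 4]{SS}. Lemma \ref{lem:criterion} is standard, see for instance \cite{BEEO}. Our contribution is the direct proof that $F$ is full, which makes block theory, Sylow theory, all classifications and tannakian reconstruction unnecessary. None of the papers just mentioned is used in the proof.

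\section{Preliminaries}

\textit{Super linear algebra.} We work over a field $k$ of characteristic $0$, which need not be algebraically closed. Super vector spaces are finite-dimensional, morphisms preserve parity, $\Pi$ is the parity shift, and $[\ ,\ ]$ is the supercommutator. A tensor functor is a $k$-linear symmetric monoidal functor, not necessarily exact.

\medskip
\textit{Representations.} For a group or supergroup $G$, we write $\Rep(G)$ for its representations on super vector spaces, $\one$ for the trivial one, and $M^G$ for the invariants of $M$. Thus $\Hom(\one,M)$ is the even part of $M^G$. An object of $\TT_{m|1}=\Rep(GL(m|1))$ is a $\mathfrak{gl}(m|1)$-module on which the action of the even part integrates to $GL(m)\times GL(1)$.

\medskip
\textit{Filtrations.} Filtrations are finite, exhaustive and separated, and consist of super subspaces. Tensor products carry the tensor product filtration. For a space $U$ with a decreasing filtration $U^{\geq p}$ and an increasing filtration $U^{\leq q}$, put
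\[ \gr^{p,q}U=\frac{U^{\geq p}\cap U^{\leq q}}{U^{\geq p+1}\cap U^{\leq q}+U^{\geq p}\cap U^{\leq q-1}},\qquad \gr U=\bigoplus_{p,q\in\Z}\gr^{p,q}U. \]
Recall that any two filtrations have a common adapted basis, that is, a basis such that each step of either filtration is spanned by a subset of it. Treating the even and odd parts separately, we may take it to be homogeneous.

\begin{lem}\label{lem:gr}
The natural map $\gr U\otimes\gr U'\to\gr(U\otimes U')$ is an isomorphism of bigraded spaces.
\end{lem}

\begin{proof}
Choose an adapted basis of $U$. Give a basis vector the bidegree $(p,q)$, where $p$ is maximal and $q$ is minimal such that it lies in $U^{\geq p}\cap U^{\leq q}$. The basis vectors of bidegree $(p,q)$ yield a basis of $\gr^{p,q}U$. The product of two adapted bases is adapted, and bidegrees add.
\end{proof}

By a complex we mean a super vector space $C$ with an odd operator $d$ of square zero. A filtration of $C$, which need not be preserved by $d$, induces one on $H(C)=\ker d/\im d$: a class lies in a given step if one of its representatives does.

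\begin{lem}\label{lem:kunneth}
For complexes $C,C'$ with filtrations, the K\"unneth isomorphism $\kappa\colon H(C)\otimes H(C')\to H(C\otimes C')$ is an isomorphism of filtered spaces.
\end{lem}

\begin{proof}
Clearly $\kappa$ preserves the filtrations. Choose a basis of $C$ adapted both to the given filtration and to $\im d\subset\ker d\subset C$. Define $\pi\colon C\to H(C)$ by sending the basis vectors in $\ker d$ to their classes and the others to $0$. Then $\pi$ preserves the filtrations and sends each cocycle to its class; in particular $\pi d=0$. Define $\pi'$ likewise. The map $\pi\otimes\pi'$ preserves the filtrations and kills boundaries, and on cohomology it induces $\kappa^{-1}$.
\end{proof}

\section{The universal semisimple quotient}

A morphism $f\colon M\to N$ is negligible if $\Tr(gf)=0$ for all $g\colon N\to M$, where $\Tr$ is the supertrace. These morphisms form the tensor ideal $\NN$. The quotient by $\NN$ can be recognized as follows.

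\begin{lem}\label{lem:criterion}
Let $G$ be a supergroup, $\Gb$ a reductive group and $F\colon\Rep(G)\to\Rep(\Gb)$ a tensor functor. Assume that $\Hom(\one,M)\to\Hom(\one,F(M))$ is surjective for every $M$. Then
\begin{enumerate}
\item $F$ is full;
\item $F(f)=0$ if and only if $f$ is negligible;
\item the essential image of $F$ is closed under direct summands.
\end{enumerate}
\end{lem}

\begin{proof}
A tensor functor preserves duals and traces. Hence (1) follows from $\Hom(M,N)=\Hom(\one,N\otimes M^\vee)$.

(2) If $F(f)=0$, then $\Tr(gf)=\Tr(F(g)F(f))=0$ for all $g$. If $F(f)\neq0$, semisimplicity of $\Rep(\Gb)$ provides a morphism $\psi$ such that $\psi F(f)$ is a projector onto an irreducible summand $S$. Write $\psi=F(g)$. Then $\Tr(gf)=\sdim S$, which is not zero because $S$ is purely even or purely odd.

(3) Write a given idempotent of $F(M)$ as $F(f)$. By Fitting's lemma $M=M'\oplus M''$, where $f$ is nilpotent on $M'$ and invertible on $M''$. The idempotent $F(f)$ is then $0$ on $F(M')$ and the identity on $F(M'')$, so its image is $F(M'')$.
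\end{proof}

\section{Determination of $G^{red}$ for $G=GL(m|1)$}

Let $G=GL(m|1)$ and $\g=\mathfrak{gl}(m|1)$. The indices $1,\dots,m$ are even, and $n=m+1$ denotes the odd index. The matrix units satisfy
\[ [E_{ab},E_{a'b'}]=\delta_{ba'}E_{ab'}-(-1)^{(|a|+|b|)(|a'|+|b'|)}\delta_{b'a}E_{a'b}. \]
Let $K=G'\times GL(1|1)$ be the block diagonal subgroup with $G'=GL(m-1)$, and let $\kk$ be its Lie superalgebra. The second factor has the basis
\[ x=E_{mn},\qquad y=E_{nm},\qquad h=E_{mm},\qquad c=E_{mm}+E_{nn}. \]
Here $c$ is central in $\kk$, and $x^2=y^2=0$, $[x,y]=c$, $[h,x]=x$, $[h,y]=-y$. We put
\[ d=x+y,\qquad \Gb=G'\times GL(1)\times GL(1), \]
and write $\alpha,\beta$ for the characters of $\Gb$ given by the last two projections.

\subsection{A cohomological tensor functor}

For $M\in\TT_{m|1}$ let $M^c$ be the kernel of $c$. Since $d^2=c$, it is a complex. It is graded by the eigenvalues of $h$, say $M^c=\bigoplus_{i\in\Z}M_i$, and $x$ and $y$ have degrees $1$ and $-1$. The subspaces $M_{\geq p}=\bigoplus_{i\geq p}M_i$ and $M_{\leq q}=\bigoplus_{i\leq q}M_i$ induce two filtrations $D^{\geq p}$ and $D^{\leq q}$ on the cohomology $D=D(M)=H(M^c)$. Define
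\[ F(M)=\gr D(M),\qquad F^{p,q}(M)=\gr^{p,q}D(M). \]
The group $G'$ commutes with $x,y,h,c$, so it acts on each $F^{p,q}(M)$.

\medskip
\textit{Parity of the degrees.} The differential interchanges $M_+=\bigoplus_i M_{2i}$ and $M_-=\bigoplus_i M_{2i+1}$. The two components of a cocycle are therefore cocycles, and $D=D_+\oplus D_-$ compatibly with both filtrations. These jump only at even indices on $D_+$, and only at odd indices on $D_-$. Hence $F^{p,q}(M)=0$ unless $p\equiv q \pmod 2$, and $F^{0,0}(M)=\gr^{0,0}D_+$. We make $F(M)$ a representation of $\Gb$ by letting $GL(1)\times GL(1)$ act on $F^{p,q}(M)$ through
\[ \alpha^{(q+p)/2}\,\beta^{(q-p)/2}. \]

\begin{prop}\label{prop:tensor}
$F\colon\TT_{m|1}\to\Rep(\Gb)$ is a tensor functor.
\end{prop}

\begin{proof}
As a graded space with differential, $(M\otimes N)^c$ is the direct sum over $j\in\Z$ of the spaces $M^{c=j}\otimes N^{c=-j}$, where the superscripts denote eigenspaces. On the $j$-th summand $[d,x\otimes1]=c\otimes 1=j$, so it is acyclic for $j\neq0$. Thus the inclusion of $M^c\otimes N^c$ induces an isomorphism on cohomology which identifies both filtrations. Lemma \ref{lem:kunneth}, applied to each filtration, and Lemma \ref{lem:gr} give a natural bigraded $G'$-isomorphism $F(M)\otimes F(N)\to F(M\otimes N)$. It is given by the tensor product of representatives, so it respects the associativity, symmetry and unit constraints, with $F(\one)=\one$.
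\end{proof}

\subsection{Invariant vectors}

A $K$-invariant vector of $M$ is a cocycle of degree $0$. It therefore has a class in $F^{0,0}(M)^{G'}=F(M)^{\Gb}$.

\begin{lem}\label{lem:lift}
The map $M^K\to F(M)^{\Gb}$ is surjective.
\end{lem}

\begin{proof}
Every element of $F^{0,0}(M)$ comes from a class in $D_+\cap D^{\geq0}\cap D^{\leq0}$. This class has representatives $a\in M_+\cap M_{\geq0}$ and $b\in M_+\cap M_{\leq0}$, and $a-b=du$ for some $u\in M_-$. As $u$ has no component of degree $0$, we can write $u=u'+u''$ with $u'\in M_{\geq1}$ and $u''\in M_{\leq-1}$. Then
\[ v=a-du'=b+du'' \]
represents the same class and lies in $M_{\geq0}\cap M_{\leq0}=M_0$. Since $xv$ and $yv$ have different degrees and sum zero, both vanish. So $v$ is $GL(1|1)$-invariant, and $M^{GL(1|1)}\to F^{0,0}(M)$ is surjective. Now take invariants under the reductive group $G'$.
\end{proof}

To pass from $K$ to $G$ we use the Casimir element
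\[ \Omega=\sum_{a,b=1}^{n}(-1)^{|b|}E_{ab}E_{ba}, \]
which is central in $U(\g)$. Suppose that $w$ is a highest weight vector, that is, a vector of some weight $\lambda=(\lambda_1,\dots,\lambda_m\,|\,\lambda_n)$ which is killed by all $E_{ab}$ with $a<b$. For $a<b$ we have $E_{ab}E_{ba}w=[E_{ab},E_{ba}]w$. Summing, we find that $\Omega$ acts on $w$ by
\begin{equation}\label{eq:casimir}
\omega(\lambda)=\sum_{a=1}^m\lambda_a(\lambda_a+m-2a)-\lambda_n(\lambda_n+m).
\end{equation}

\begin{lem}\label{lem:boundary}
If $v\in M^K$, then $\Omega v\in d(M^c)$.
\end{lem}

\begin{proof}
The vector $v$ is killed by the terms of $\Omega$ with $E_{ba}\in\kk$. It is also killed by $[E_{im},E_{mi}]$ and $[E_{in},E_{ni}]$ for $i<m$, since these are diagonal. Hence
\[ \Omega v=2\sum_{i<m}(E_{mi}E_{im}+E_{ni}E_{in})\,v. \]
Put $z=\sum_{i<m}E_{ni}E_{im}$. This odd element supercommutes with $c$ and $y$. From $[x,E_{ni}]=E_{mi}$ and $[x,E_{im}]=-E_{in}$ we get $[x,z]=\sum_{i<m}(E_{mi}E_{im}+E_{ni}E_{in})$. So $zv\in M^c$ and $\Omega v=2[d,z]v=2d(zv)$.
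\end{proof}

\begin{lem}\label{lem:positive}
If $\Omega$ is nilpotent on $M$, then $M^K=M^G$.
\end{lem}

\begin{proof}
Let $\uu$ be the span of the $E_{im}$ and $E_{in}$ with $i<m$. These elements supercommute and lower the eigenvalue of $c$ by $1$. Moreover $[\kk,\uu]\subset\uu$, and $\kk+\uu$ contains all upper triangular matrices.

Let $0\neq v\in M^K$, and let $r\geq0$ be maximal with $\uu^rv\neq0$. The space $\uu^rv$ is stable under $\kk$ and killed by $\uu$. A vector of lexicographically largest weight in it is thus a highest weight vector. Its weight $\lambda$ is the weight of a non-zero monomial of degree $r$ in the $E_{im}$ and $E_{in}$. Therefore
\[ \lambda_1,\dots,\lambda_{m-1}\geq0,\qquad \sum_{i<m}\lambda_i=r,\qquad \sum_{a=1}^n\lambda_a=0,\qquad \lambda_n=-s, \]
where $s$ is the number of odd factors of the monomial. Since $E_{in}^2=0$, the odd factors are distinct, so $\lambda_i\geq1$ for at least $s$ indices $i<m$. This gives $\sum_{i<m}(m-i)\lambda_i\geq1+2+\dots+s$. Adding $m\sum_{a=1}^n\lambda_a=0$ to \eqref{eq:casimir}, we obtain
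\[ \omega(\lambda)=\sum_{a=1}^m\lambda_a^2+2\sum_{i<m}(m-i)\lambda_i-s^2\ \geq\ \sum_{a=1}^m\lambda_a^2+s. \]
But $\omega(\lambda)=0$ because $\Omega$ is nilpotent. So $\lambda=0$, whence $r=0$ and $\uu v=0$.

Now $v$ is a highest weight vector of weight $0$ in a finite-dimensional $\mathfrak{gl}(m)$-module, so $\mathfrak{gl}(m)$ kills it. Since $\mathfrak{gl}(m)$ and $\kk$ generate $\g$, the vector $v$ is $G$-invariant.
\end{proof}

\begin{prop}\label{prop:full}
The map $\Hom(\one,M)\to\Hom(\one,F(M))$ is surjective for every $M\in\TT_{m|1}$.
\end{prop}

\begin{proof}
This map is the even part of $M^G\to F(M)^{\Gb}$. By Fitting's lemma we may assume that $\Omega$ is nilpotent or invertible on $M$. In the first case apply Lemmas \ref{lem:lift} and \ref{lem:positive}. In the second case $M^K=\Omega M^K$ consists of boundaries by Lemma \ref{lem:boundary}, so $F(M)^{\Gb}=0$ by Lemma \ref{lem:lift}.
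\end{proof}

\subsection{Cohomology computations}

Let $V$ and $V'$ be the standard representations of $G$ and $G'$, and let $Ber$ be the even line of weight $(1,\dots,1\,|\,{-1})$. The induced module $P=U(\g)\otimes_{U(\g_{\bar0})}k$ lies in $\TT_{m|1}$, since it is finite-dimensional and the action of $\g_{\bar 0}$ is induced by the adjoint action on $U(\g)$. Let $e=1\otimes1\in P$, and let $W$ be the kernel of the augmentation $P\to\one$, $e\mapsto1$.

\begin{lem}\label{lem:values}
$F(V)\cong V'$, \ $F(Ber)\cong\det_{G'}\otimes\,\alpha$ \ and \ $F(W)\cong\Pi\beta$.
\end{lem}

\begin{proof}
The complex $V^c$ is $V'$ in degree $0$, and $Ber^c$ is $\det_{G'}$ in degree $1$. Both have zero differential. They give the bidegrees $(0,0)$ and $(1,1)$.

By the PBW theorem $P$ has the basis of weight vectors $\mu e$, $x\mu e$, $y\mu e$, $xy\mu e$, where $\mu$ runs over the ordered square-free monomials in the odd matrix units other than $x$ and $y$. Omitting $e$ gives a basis of $W$. For each $\mu\neq1$ with $c\mu e=0$, the four vectors span a graded acyclic subcomplex of $W^c$. The remaining summand of $W^c$ has the basis $xe,ye,xye$, with
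\[ d(ye)=xye=-d(xe),\qquad d(xye)=0. \]
So $D(W)$ is spanned by the class of $xe+ye$, which is odd and $G'$-invariant. This representative has components in degrees $1$ and $-1$, and they cannot be removed by adding a boundary. The bidegree is therefore $(-1,1)$, which corresponds to $\beta$.
\end{proof}

\subsection{The pro-reductive envelope}

As in \cite{De,H}, $\Rep(G,\epsilon)$ denotes the representations on which $\epsilon$ acts as the parity operator. Let $\Z/2\Z$ act on $\Gb$ by the parity automorphism, which is trivial since $\Gb$ is even. Then $\Rep(\Z/2\Z\ltimes\Gb,(-1,1))$ is just the category $\Rep(\Gb)$ of super representations of $\Gb$.

\begin{thm}\label{thm:main}
The functor $F$ induces an equivalence of symmetric tensor categories
\[ \TT_{m|1}/\NN\ \simeq\ \Rep\bigl(\Z/2\Z\ltimes(GL(m-1)\times GL(1)\times GL(1)),\,(-1,1)\bigr). \]
\end{thm}

\begin{proof}
By Propositions \ref{prop:tensor} and \ref{prop:full} and Lemma \ref{lem:criterion}, $F$ induces a fully faithful tensor functor $\TT_{m|1}/\NN\to\Rep(\Gb)$. Its essential image is closed under direct sums, tensor products, duals, direct summands and $\Pi$. By Lemma \ref{lem:values} it contains $V'$. It therefore contains all irreducible representations of $G'$, as these are summands of tensor products of copies of $V'$ and its dual. By the same lemma it then contains $\alpha$ and $\beta$. Up to parity, each irreducible representation of $\Gb$ is an irreducible representation of $G'$ tensored with some $\alpha^a\beta^b$. So the functor is essentially surjective.
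\end{proof}

\subsection{Tensor products up to superdimension zero}

The classification of the indecomposable modules of non-zero superdimension and their tensor product rule, which precede the theorem in \cite{H}, now follow from it. Let $L'(\lambda)$ be the even irreducible representation of $GL(m-1)$ with highest weight $\lambda$, and write $L'(\lambda)\otimes L'(\mu)\cong\bigoplus_\nu c_{\lambda\mu}^\nu L'(\nu)$.

\begin{cor}
For each $\lambda$ and $a,b\in\Z$ there is an indecomposable module $I(\lambda;a,b)\in\TT_{m|1}$, unique up to isomorphism, whose image under $F$ is $L'(\lambda)\otimes\alpha^a\beta^b$. These modules and their parity shifts are exactly the indecomposable modules of non-zero superdimension. Up to indecomposable summands of superdimension $0$,
\[ I(\lambda;a,b)\otimes I(\mu;a',b')\cong\bigoplus_\nu c_{\lambda\mu}^\nu\, I(\nu;a+a',b+b'). \]
\end{cor}

\begin{proof}
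If $M$ is indecomposable, $\End(F(M))$ is a quotient of the local ring $\End(M)$. So $F(M)$ is zero or irreducible, and it is zero exactly when $\sdim M=\sdim F(M)$ vanishes. Every irreducible object arises in this way by Theorem \ref{thm:main}. If $M,N$ are indecomposable and $F(M)\cong F(N)\neq0$, lift a pair of inverse isomorphisms to $f\colon M\to N$ and $g\colon N\to M$. Then $gf$ and $fg$ are not nilpotent, hence invertible, and $M\cong N$. The last formula follows by applying $F$.
\end{proof}

\end{document}
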